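\documentclass[english,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}

\begin{document}
\title[Fundamental groups of Base Spaces]{Fundamental groups of Base Spaces of Families of Elliptic Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the moduli of Dolgachev surfaces are topologically hyperbolic in the sense of L\"u--Sun--Zuo, although these surfaces are simply connected and have no periods. The period map is replaced by a local system of infinite rank, built from a Hecke algebra at roots of unity. Together with Hodge theory, this shows that every smooth projective family of minimal surfaces of Kodaira dimension one over a quasi-projective manifold with amenable fundamental group is isotrivial.
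\end{abstract}

\maketitle

\section{Introduction}
Let $V\to U$ be a smooth family of polarized manifolds with semi-ample canonical sheaves. Extending \cite{VZ03}, Lu, Sun and Zuo \cite{LSZ20} proved that the family is constant along every entire curve in $U$. When $U$ is a curve, hyperbolicity is a property of $\pi_1(U)$, and L\"u, Sun and Zuo \cite{LSZ21} proposed that $\pi_1(U)$ should be large in every dimension. They call $U$ \emph{topologically hyperbolic} if for every subvariety of positive dimension, with normalization $Z$, the group $\pi_1(Z)$ has exponential growth and its image in $\pi_1(U)$ is infinite and non-abelian. This does not follow from analytic hyperbolicity, since there are simply connected Kobayashi hyperbolic projective manifolds.

The evidence in \cite{LSZ21} is of two kinds. Exponential growth is proved for projective manifolds with a quasi-finite period map. For families of surfaces of Kodaira dimension one \emph{without multiple fibers}, with quasi-finite classifying map, $\pi_1(Z)$ is shown to be infinite and non-abelian. Both proofs rest on the periods of holomorphic forms.

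Here we treat a case with no periods at all. A \emph{Dolgachev surface} is a minimal elliptic surface over $\PP^1$ with $\chi(\cO)=1$ and exactly two multiple fibers, of coprime multiplicities $m_0,m_\infty\ge2$. It has Kodaira dimension one and ten moduli. It is simply connected and has $p_g=q=0$. Our main result is

\begin{thmx}\label{thm-A}
Let $V\to U$ be a smooth projective family of Dolgachev surfaces over a quasi-projective variety. Let $Z\to U$ be a morphism from an irreducible variety over which the family is not isotrivial. Then the image of $\pi_1(Z)\to\pi_1(U)$ is not amenable.
\end{thmx}

Isotrivial means that all fibers are isomorphic. We write $P_h$ for Viehweg's coarse moduli space of polarized manifolds, with polarizations taken up to numerical equivalence \cite{Vie95}. A finitely generated non-amenable group has exponential growth, so we obtain

\begin{corx}\label{cor-B}
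The base of a family of polarized Dolgachev surfaces with quasi-finite classifying map to $P_h$ is topologically hyperbolic.
\end{corx}

The strategy is as follows. Take the Jacobian of a Dolgachev surface and its double cover branched along the two fibers that correspond to the multiple ones. This is a K3 surface, and its period lies in a quotient $D/\Gamma$ of a domain of type IV. The construction does not give a local system on $U$. A nodal fiber can pass through a multiple fiber while the Dolgachev surface stays smooth, and then the K3 surface degenerates. The monodromy is the $m$-th power of a reflection, where $m$ is the multiplicity, and at least one of $m_0,m_\infty$ is odd.

We therefore deform the regular representation of $\Gamma$ until the reflections have orders $m_0$ and $m_\infty$. The deformed local system does live on $U$. It has a basis indexed by geodesics of $D/\Gamma$, and the length of the longest geodesic occurring in a flat section is a plurisubharmonic function with bounded gradient. Its Levi form dominates the period metric, which is impossible on an amenable cover.

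The formal flatness of this deformation is a theorem of Etingof \cite{Eti17}. Generating Hecke algebras by geodesics is familiar from Floer theory \cite{HTY}. Our function imitates the Stokes filtration at a turning point, as in the spectral networks of \cite{GMN13}. It replaces the distance function on a branched cover of $D$, whose curvature is the subject of \cite{All13}. The final averaging argument goes back to Sullivan \cite{Sul76}.

For the remaining elliptic surfaces, the Hodge-theoretic methods of Oguiso--Viehweg \cite{OV01} and \cite{LSZ21} suffice. Combining them with Theorem~\ref{thm-A} gives our second result.

\begin{thmx}\label{thm-C}
Let $V\to U$ be a smooth projective family of minimal surfaces of Kodaira dimension one over a connected quasi-projective manifold. If $\pi_1(U)$ is amenable, for instance finite, solvable or of subexponential growth, then the family is isotrivial.
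\end{thmx}

For $U=\C^*$ or an elliptic curve this is the isotriviality theorem of \cite{OV01}. We do not settle the proposal of \cite{LSZ21} for surfaces of general type or in higher dimension. Outside the Dolgachev case we also do not control the image of $\pi_1(Z)$ in $\pi_1(U)$.

\section{Hecke Algebras and Plurisubharmonic Functions}\label{sec-hecke}
Let $\Lambda$ be an even lattice of signature $(2,n)$ with $n\ge3$. Let $D$ be a component of
\[
\{[z]\in\PP(\Lambda_\C)\,;\,(z,z)=0,\ (z,\bar z)>0\},
\]
with the invariant K\"ahler form $\omega=-\frac12dd^c\log(z,\bar z)$. Its Riemannian distance is denoted by $d$, and the geodesic segment from $x$ to $y$ by $[x,y]$. A point $y\in D$ defines a Hodge norm $\|\cdot\|_y$ on $\Lambda_{\mathbb R}$. Put
\[
\rho(x,y)=\log\sup_{v\ne0}\frac{\|v\|_y}{\|v\|_x}.
\]

\begin{lem}\label{rho}
The function $\rho$ is the distance of an invariant Finsler metric comparable to $d$, and Riemannian geodesics minimize $\rho$-length. Moreover $dd^c\rho(x,\cdot)\ge\omega$ for every $x$.
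\end{lem}
\begin{proof}
The triangle inequality is clear. If $y=\exp(\xi)x$ with $\xi\in\mathfrak{so}(\Lambda_{\mathbb R})$ self-adjoint for $\|\cdot\|_x$, then $\rho(x,y)$ is the operator norm of $\xi$. This gives the first assertion. Eigenvectors of $\xi$ with non-zero eigenvalue are isotropic, so the supremum may be taken over isotropic $v$. For these, $\|v\|^2_{[z]}=4|(v,z)|^2/(z,\bar z)$. Hence $\rho(x,\cdot)$ is a continuous supremum of potentials of $\omega$.
\end{proof}

Let $\Gamma\subset\mathrm{Aut}(D)$ be a group induced by isometries of $\Lambda$. Let $\cR_0,\cR_\infty$ be disjoint $\Gamma$-invariant sets of vectors of square $-2$, taken up to sign, whose reflections $s_\delta$ belong to $\Gamma$. The \emph{mirrors} are the hypersurfaces $\delta^\perp\subset D$ with $\delta\in\cR_0\cup\cR_\infty$. They are totally geodesic and locally finite. Let $D^\circ$ be their complement.

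Suppose that a path $c$ meets the mirrors only once, at a point lying on a single mirror $\delta^\perp$, and with non-zero normal velocity. We can push it into $D^\circ$ in two ways, $c_+$ and $c_-$, such that the argument of the normal coordinate changes by $+\pi$ and $-\pi$. We can also apply $s_\delta$ to the part before the crossing. The resulting path arrives and leaves along the same normal ray, and pushing it off along this ray gives a path $c_0$.

\begin{defi}
Let $R=\C[q_0^{\pm1},q_\infty^{\pm1}]$. For $a,b\in D^\circ$, let $M(a,b)$ be the $R$-module generated by the pairs $(\gamma,c)$, where $\gamma\in\Gamma$ and $c$ is a homotopy class of paths in $D^\circ$ from $\gamma a$ to $b$, subject to the relations
\begin{equation}\label{skein}
c_+=q_i\,c_-+(1-q_i)\,c_0\qquad(\delta\in\cR_i).
\end{equation}
Here $c_\pm$ carry the label $\gamma$ and $c_0$ the label $s_\delta\gamma$. The pair $(a,b)$ is \emph{generic} if all segments $[\gamma a,b]$ lie in $D^\circ$. Their classes are then denoted by $e_\gamma$.
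\end{defi}

For fixed $a$, almost every $b$ gives a generic pair. Under concatenation, $M(a,a)$ is the group algebra over $R$ of the orbifold fundamental group of $D^\circ/\Gamma$, modulo the relations
\begin{equation}\label{hecke}
(T-1)(T+q_i)=0
\end{equation}
for the meridians $T$ of the mirrors of type $i$. The following proposition is proved in Appendix~\ref{app}.

\begin{prop}[Geodesic basis]\label{basis}\leavevmode
\begin{itemize}
\item[a)] If $(a,b)$ is generic, the $e_\gamma$ form an $R$-basis of $M(a,b)$.
\item[b)] If $e_\gamma$ occurs in the expansion of a path $c$, then $d(\gamma a,b)$ is at most the length of $c$, and $\rho(\gamma a,b)$ is at most its $\rho$-length.
\item[c)] Let $a,b\in D^\circ$ and suppose that no point of $[\gamma a,b]$ lies on two mirrors. Let $e'$ and $e''$ be the bases attached to two generic pairs sufficiently close to $(a,b)$. Identify the modules by short paths. Then
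\[
e'_\gamma=u\,e''_\gamma+\sum_\beta r_\beta\,e''_\beta,
\]
where $u$ is a monomial in $q_0^{\pm1},q_\infty^{\pm1}$, and the sum is over those $\beta$ with $d(\beta a,b)<d(\gamma a,b)$ and $\rho(\beta a,b)\le\rho(\gamma a,b)$.
\end{itemize}
\end{prop}

Fix $p\in D^\circ$. For $y\in D$ let $E(y)=\{\rho(\gamma p,y)\,;\,\gamma\in\Gamma\}$. This is a closed discrete subset of $\mathbb R$ which depends only on the image of $y$ in $D/\Gamma$. The main result of this section is

\begin{thm}\label{psh}
For all values $q_0,q_\infty\in\C^*$ there are a non-zero $\Gamma$-equivariant complex local system $\M$ on $D^\circ$ satisfying \eqref{hecke}, and a $\Gamma$-invariant real function $\Psi$ on its non-zero vectors, with the following properties. If $v\neq0$ is a local flat section and $\psi=\Psi(v)$, then
\begin{itemize}
\item[i)] $\psi(y)\in E(y)$;
\item[ii)] along any path, $\psi$ changes by at most the $\rho$-length of the path;
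\item[iii)] $dd^c\psi\ge\omega$.
\end{itemize}
\end{thm}
\begin{proof}
Let $\M_y=M(p,y)\otimes_R\C$. Parallel transport is concatenation, and $\Gamma$ acts by translating paths. If $(p,y)$ is generic and $v=\sum v_\gamma e_\gamma\neq0$, put
\[
\Psi(v)=\max\{\rho(\gamma p,y)\,;\,v_\gamma\ne0\}.
\]
By Proposition~\ref{basis}~b), transport between two generic points increases $\Psi$ by at most the $\rho$-length of the path. The same holds for the reversed path. So $\Psi$ extends by continuity to all $y\in D^\circ$, and i) and ii) hold.

Property iii) is local. Since $\psi$ is locally bounded, on a small open set only finitely many $\gamma$ occur in the expansions of $v$. Let $N$ be the set of points $y$ for which one of these segments $[\gamma p,y]$ passes through the intersection of two mirrors. It is closed and has Hausdorff dimension at most $2n-3$.

Let $y_0\notin N$, and expand $v$ at a generic point close to $y_0$. Among the $\gamma$ that occur, consider those with $\rho(\gamma p,y_0)$ maximal, and among them choose one with $d(\gamma p,y_0)$ maximal. By Proposition~\ref{basis}~c), this $\gamma$ occurs at every generic point close to $y_0$, and no $\beta$ with $\rho(\beta p,y_0)>\rho(\gamma p,y_0)$ occurs there. Thus
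\[
\psi\ge\rho(\gamma p,\cdot)\ \text{ near }y_0,\qquad\psi(y_0)=\rho(\gamma p,y_0).
\]
Let $\phi$ be a local potential of $\omega$. By Lemma~\ref{rho}, $\psi-\phi$ satisfies the sub-mean value inequality on small discs centered at $y_0$. So it is plurisubharmonic outside $N$. A continuous function that is plurisubharmonic outside a closed set of vanishing $(2n-2)$-dimensional Hausdorff measure is plurisubharmonic \cite{Shf72}.
\end{proof}

Such functions obstruct amenability in the following way.

\begin{lem}\label{amenable}
Let $C$ be a hyperbolic quasi-projective curve, and let $\tilde C\to C$ be a Galois covering with amenable group $G$. Let $\eta\ge0$ be a smooth $(1,1)$-form on $C$. Suppose that $\psi:\tilde C\to\mathbb R$ is Lipschitz for the Poincar\'e metric and that $dd^c\psi\ge\eta$. Then $\eta=0$.
\end{lem}
\begin{proof}
For a test $1$-form $\alpha$, apply an invariant mean to the bounded function $g\mapsto\int g^*(d^c\psi)\wedge\alpha$ on $G$. This defines a bounded measurable $G$-invariant $1$-form, hence a bounded $1$-form $\theta$ on $C$, and $d\theta\ge\eta$. The cusps have finite area, so there are compactly supported cut-off functions $\chi_k\nearrow1$ with $\|d\chi_k\|_{L^1}\to0$. Then $\int\chi_k\eta\le|\int d\chi_k\wedge\theta|\to0$.
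\end{proof}

\section{Compatibility with Degenerating Multiple Fibers}\label{sec-comp}
Let $V\to S$ be a smooth projective family of minimal surfaces of Kodaira dimension one over a connected complex manifold. The Iitaka fibrations form a morphism $g:V\to W$, where $W\to S$ is a smooth family of curves. The multiple fibers lie over a divisor $\Sigma\subset W$ which is \'etale over $S$, and their multiplicities are locally constant (\cite[\S1]{OV01}, \cite[Chapter~I, \S7]{FM94}). By Kodaira's classification they are of type ${}_mI_k$ with $k\ge0$.

We shall prove isotriviality by counting.

\begin{lem}\label{count}\leavevmode
\begin{itemize}
\item[a)] Fix a projective curve, a finite subset of it and a $j$-function. There are only countably many minimal projective elliptic surfaces over this curve that have this $j$-function and whose fibers are smooth and reduced outside the subset.
\item[b)] If the fibers of $V\to S$ over a non-empty open subset of $S$ fall into countably many isomorphism classes, then the family is isotrivial.
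\end{itemize}
\end{lem}
\begin{proof}
Over the open curve $C^\circ$ there are finitely many elliptic schemes $J$ with the given $j$-function. A projective torsor under $J$ has finite order, so it comes from one of the finite groups $H^1(C^\circ,J[k])$. This proves a). A surface has countably many numerical classes of polarizations. So in b) the classifying map to $P_h$ has countable image on an open set, and is constant.
\end{proof}

The Jacobian of $g$ has a minimal Weierstrass model $y^2=x^3+Ax+B$ over $W$, where $A$ and $B$ are sections of $\mathcal L^4$ and $\mathcal L^6$ for a line bundle $\mathcal L$ \cite{Nak88}. Put $\Delta=4A^3+27B^2$. The restriction to \emph{every} curve $W_b$ is the minimal Weierstrass model of the Jacobian $J_b$ of $V_b$. Indeed, it is a model of $J_b$, and $\deg\mathcal L|_{W_b}$ equals its general value $\chi(\cO_{V_b})=\chi(\cO_{J_b})$. Near a non-multiple fiber $g$ has a local section, so there $V$ is a simultaneous resolution of the Weierstrass model.

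The next lemma is the reason why the multiplicities appear in the monodromy.

\begin{lem}\label{ramif}
Let $S$ be a disc. Suppose that $V_0$ has a fiber of type ${}_mI_k$ over $w\in\Sigma$, and let $t$ be a local equation of $\Sigma$. Then near $w$
\[
\Delta=\mathrm{unit}\cdot\prod_{i=1}^k\bigl(t-t_i(b)\bigr),
\]
where each $t_i$ is the $m$-th power of a holomorphic function on $S$.
\end{lem}
\begin{proof}
Make the base change $t=\tau^m$ and normalize. The result is \'etale over a neighborhood of the fiber in $V$, so it is smooth over $S$. It has no multiple fiber, so it is a simultaneous resolution of the pulled-back Weierstrass model. Near its singular point that model is $uv=\Delta(\tau^m,b)$, a deformation of an $A_{mk-1}$-singularity. By \cite{Bri66}, a simultaneous resolution exists only if the roots of $\Delta(\tau^m,b)$ in $\tau$ are holomorphic functions of $b$.
\end{proof}

We also record an inequality. Suppose that a Jacobian elliptic surface over $\PP^1$ with $\chi=\chi(\cO)>0$ has $\mu$ multiplicative and $\nu$ additive fibers. The zero section and the fiber components span a lattice of rank $2+12\chi-\mu-2\nu$. This is at most $h^{1,1}=10\chi$, so
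\begin{equation}\label{szpiro}
\mu+2\nu\ge2\chi+2.
\end{equation}

For the rest of this section the fibers are Dolgachev surfaces. Choose the coordinate $t$ on $\PP^1$ so that the fibers of multiplicities $m_0$ and $m_\infty$ lie over $0$ and $\infty$. Then $(A,B)$ is a point of the space $P=\C^{12}$ of pairs of binary forms of degrees $4$ and $6$. It is well defined up to the action of $(\C^*)^2$ which rescales $t$ and $(x,y)$. Let $P^g\subset P$ be the open set where $\Delta$ has twelve distinct zeros in $\C^*$.

The equation
\[
Y:\quad y^2=x^3+A(s^2)x+B(s^2)
\]
defines a K3 surface with at most rational double points, because the Jacobian is semi-stable at $0$ and $\infty$. Over $P^g$ it is smooth, with irreducible elliptic fibers. The involution $\iota:s\mapsto-s$ then fixes the two fibers $F_0,F_\infty$, and the quotient is the rational surface $J$. The anti-invariant lattice $\Lambda\subset H^2(Y,\mathbb Z)$ has signature $(2,10)$, and $ds\wedge dx/y$ defines a period point in $D$.

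Let $\Gamma\subset\mathrm{Aut}(D)$ be the monodromy group over $P^g$. Let $\cR_0$ and $\cR_\infty$ be the sets of vanishing cycles of the irreducible hypersurfaces $\Delta(0)=0$ and $\Delta(\infty)=0$ of $P$. Each is a single $\Gamma$-orbit, and the corresponding reflections lie in $\Gamma$.

\begin{lem}
The orbits $\cR_0$ and $\cR_\infty$ are disjoint.
\end{lem}
\begin{proof}
A class in $\cR_0$ is represented by an $\iota$-invariant sphere disjoint from $F_\infty$. A class in $\cR_\infty$ is represented by one disjoint from $F_0$. Two such spheres meet only where $\iota$ acts freely, so their intersection number is even.

On the other hand, at a point with $A(0)=B(0)=0$ and $B'(0)\neq0$, the surface $Y$ acquires the $A_2$-singularity $y^2=x^3+s^2$. The coefficients $A(0),B(0)$ give its versal deformation, with discriminant $\Delta(0)$. So $\cR_0$ contains two classes with intersection number $\pm1$, and $\cR_0\ne\cR_\infty$.
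\end{proof}

We are now in the setting of Section~\ref{sec-hecke}. Recall that on an elliptic K3 surface with a section, an algebraic class of square $-2$ orthogonal to the section and the fiber is a root in the exceptional lattice of one singular point of the Weierstrass model. In particular the periods over $P^g$ lie in $D^\circ$.

An element of the connected group $(\C^*)^2$ lifts to the surfaces $Y$ up to $\iota$ and $y\mapsto-y$, and both of these act on $\Lambda$ by $-1$. Hence any family of Dolgachev surfaces with $(A,B)\in P^g$ has a period map to the orbifold $D^\circ/\Gamma$, compatible with pull-backs and isomorphisms of families. We pull back the pair $(\M,\Psi)$ of Theorem~\ref{psh} with
\[
q_0=-e^{2\pi\sqrt{-1}/m_0},\qquad q_\infty=-e^{2\pi\sqrt{-1}/m_\infty}.
\]
Since $m_i\ge2$, the polynomial in \eqref{hecke} has distinct roots. Therefore
\begin{equation}\label{order}
T^{m_i}=1\quad\text{on }\M
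\end{equation}
for every meridian $T$ of type $i$. The following is our key lemma.

\begin{lem}\label{key}
Let $V\to S$ be a smooth family of Dolgachev surfaces over a disc, with $(A_b,B_b)\in P^g$ for $b\ne0$. Then the pull-back of $\M$ to $S\setminus\{0\}$ has trivial monodromy.
\end{lem}
\begin{proof}
The singular points of $Y_0$ with $s\ne0,\infty$ can be resolved simultaneously over $S$. This is because $Y$ is \'etale there over the Weierstrass model, which is resolved by $V$.

By Lemma~\ref{ramif}, a singular point over $s=0$ has the form $uv=\prod_i(s^2-t_i(b))$. The roots of its vanishing lattice correspond to the pairs among the points $\pm\sqrt{t_i}$. The anti-invariant ones are, up to sign, the mutually orthogonal classes $\delta_i$ joining $-\sqrt{t_i}$ to $\sqrt{t_i}$. They belong to $\cR_0$: keep $J_b$ fixed and move the branch point from $0$ to $t_i$. The same description holds at $s=\infty$, and we let the index $i$ run over both sets of classes.

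Thus the monodromy on $\Lambda$ lies in the finite group $H$ generated by the commuting reflections $s_{\delta_i}$. After the base change $b=\beta^2$ all singularities can be resolved, so the period $\Phi$ is holomorphic in $\beta$.

We claim that the only mirrors through $\Phi(0)$ are the $\delta_i^\perp$. A root of $\Lambda$ orthogonal to $\Phi(0)$ lies in the vanishing lattice of one singular point of $Y_0$. Since it is anti-invariant, this point lies over $0$ or $\infty$, and the claim follows.

So near $\Phi(0)$ the quotient $D^\circ/H$ is the complement of the normal crossing divisor with equations $(z,\delta_i)^2=0$. The integral of $dx/y$ over the vanishing circle of a multiplicative fiber is a holomorphic unit in $(t,b)$. Integrating it in $s$ from $-\sqrt{t_i}$ to $\sqrt{t_i}$ gives
\[
(\Phi,\delta_i)^2=\mathrm{unit}\cdot t_i(b).
\]
Hence a small loop around $b=0$ maps to $\prod_iT_i^{\,\mathrm{ord}_0t_i}$, where the $T_i$ are commuting meridians. By Lemma~\ref{ramif} each exponent is divisible by the corresponding multiplicity. We conclude by \eqref{order}.
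\end{proof}

A given family need not meet $P^g$. We shall therefore work on the Kuranishi spaces.

\begin{lem}\label{kur}
The Kuranishi family of a Dolgachev surface $X$ is universal at every point, and its base $S$ is smooth of dimension $10$. The locus $S^g$ where $(A,B)\in P^g$ is the complement of a divisor.
\end{lem}
\begin{proof}
We have $H^0(T_X)=0$, since $X$ is not ruled and has non-zero Euler number. Also $\chi(T_X)=-10$. We show that $H^0(\Omega^1_X\otimes\omega_X)=H^2(T_X)^\vee$ vanishes.

Let $F$ be a general fiber and let $m_0G_0$, $m_\infty G_\infty$ be the multiple fibers. Then $K_X=-F+G$ with $G=\sum(m_i-1)G_i$. Let $G'$ be the sum of $F_t-(F_t)_{\mathrm{red}}$ over the non-multiple fibers. The differential of the fibration gives
\[
0\to\cO(-3F+2G+G')\to\Omega^1_X\otimes\omega_X\to\mathcal I\cdot\cO(G-G')\to0,
\]
where the ideal $\mathcal I$ vanishes at the isolated critical points. The direct image on $\PP^1$ of the left term has degree $-1$, so it has no sections. Up to scalars $\cO(G)$ has one section, and it vanishes only on the multiple fibers. By \eqref{szpiro} there is a non-multiple singular fiber. It contributes to $G'$ or to $\mathcal I$, so the right term has no sections either.

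Since $p_g=0$, the Kuranishi family is projective. Consider the map $S\times(\C^*)^2\to P$. The stabilizers in $(\C^*)^2$ are finite, because $\Delta$ has a zero in $\C^*$. So a curve in a fiber of this map would project to a curve in $S$. Along it the family would be isotrivial by Lemma~\ref{count}, hence locally trivial by the theorem of Fischer and Grauert. This contradicts universality. Thus the map has discrete fibers. Both sides have dimension $12$, so it is open.
\end{proof}

\section{The Hecke Construction on $U$ and the Topological Hyperbolicity}
Let $V\to U$ be a smooth projective family of Dolgachev surfaces. The periods of the K3 surfaces $Y_b$ define a holomorphic map $U\to D/\Gamma$. Indeed, on a Kuranishi space $S$ the family $Y$ has a simultaneous resolution over a finite cover of $S$, so the period map extends from $S^g$ to $S$.

\begin{prop}\label{function}
There is a continuous function $\psi$ on the universal cover $\tilde U$ with the following property. On every holomorphic disc in $\tilde U$ along which the period map lifts to a holomorphic map $\Phi$ to $D$, we have
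\[
dd^c\psi\ge\Phi^*\omega,\qquad|d\psi|\le c\,|d\Phi|.
\]
The constant $c$ depends only on $D$.
\end{prop}
\begin{proof}
Let $S$ be a small Kuranishi ball. By Lemmas~\ref{key} and~\ref{kur}, the local system $\M$ on $S^g$ extends to $S$. Let $v$ be a non-zero flat section and put $\psi=\Psi(v)$ on $S^g$.

We first extend $\psi$ continuously to a point $b_0\in S$. Choose a disc through $b_0$ whose punctured disc lies in $S^g$. On it the period is holomorphic in the square root of the coordinate, so a radius has finite $\rho$-length. By Theorem~\ref{psh}~ii), $\psi$ has a limit $r$ along this radius. For small $\varepsilon>0$, the numbers $r\pm\varepsilon$ do not belong to $E(\Phi(b))$ for $b$ in a small ball around $b_0$. The intersection of this ball with $S^g$ is connected, so $|\psi-r|<\varepsilon$ on it by Theorem~\ref{psh}~i). Thus $\psi$ extends continuously, and $\psi(b)\in E(\Phi(b))$ on all of $S$.

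Let $\phi$ be a potential of $\omega$ near $\Phi(b_0)$ which is invariant under the finite stabilizer in $\Gamma$. Then $\psi-\phi\circ\Phi$ is continuous near $b_0$ and plurisubharmonic outside a divisor. Hence it is plurisubharmonic. Restricting it to a disc gives the first inequality. On the disc, $\psi$ is continuous and locally takes its values among finitely many of the functions $\rho(\gamma p,\Phi)$. This gives the second inequality.

By universality, the family over $U$ is locally pulled back from Kuranishi families, and on overlaps these are related by uniquely determined isomorphisms of families. The isomorphisms preserve $(\M,\Psi)$ over the dense open sets $S^g$, hence everywhere. So we obtain a non-zero local system on $U$ together with a function $\Psi$. Apply $\Psi$ to a non-zero flat section over $\tilde U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-A}]
Choose a smooth irreducible curve $C\to Z$ over which the family is not isotrivial. After deleting finitely many points, $C$ is hyperbolic and the singularities of $Y_b$ do not change along $C$. The period map on $C$ is then locally liftable. By the Ahlfors--Schwarz lemma, $\eta=\Phi^*\omega$ is bounded by a multiple of the Poincar\'e form.

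Suppose that the image of $\pi_1(Z)$ in $\pi_1(U)$ is amenable. Then so is the image $G$ of $\pi_1(C)$. The $G$-cover of $C$ maps to $\tilde U$, and the pull-back of $\psi$ satisfies the hypotheses of Lemma~\ref{amenable}. Hence $\eta=0$, and the period map is constant on $C$.

By the Torelli theorem, only countably many K3 surfaces occur as resolutions of the $Y_b$. Each has countably many elliptic fibrations. By \eqref{szpiro} such a fibration has at least three singular fibers, so only finitely many involutions of its base preserve the set of singular fibers. Thus there are countably many possibilities for the $t$-line with its points $0,\infty$, its discriminant and its $j$-function. By Lemma~\ref{count} the family over $C$ is isotrivial, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-B}]
An isotrivial family has countable image in $P_h$. So the family is not isotrivial over any subvariety of positive dimension, and Theorem~\ref{thm-A} applies to its normalization.
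\end{proof}

\section{Surfaces of Kodaira Dimension One}
In this section we prove Theorem~\ref{thm-C}. We use the following consequence of Deligne's semi-simplicity theorem \cite[4.2.9]{Del71}, the Tits alternative and the theorem of the fixed part.
\begin{itemize}
\item[(H)] A polarized integral variation of Hodge structure on a quasi-projective manifold with amenable monodromy group is locally constant.
\end{itemize}
Assume that $\pi_1(U)$ is amenable. Let $X\to C$ be the elliptic fibration of a general fiber, and let $\pi^{\mathrm{orb}}$ be the orbifold fundamental group of $C$ with respect to the multiple fibers.

A characteristic subgroup of finite index in $\pi^{\mathrm{orb}}$ defines an \'etale cover $X'\to X$ with base curve $C'$. These covers exist locally on $U$, are unique up to deck transformations, and form an algebraic family over an \'etale $U$-scheme. The monodromy group of this family is contained in an extension of a quotient of $\pi_1(U)$ by a finite group. So by (H), \emph{the Hodge structure on $H^2(X')$ is locally constant on $U$}.

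By Theorem~\ref{thm-A} we may assume that $X$ is not a Dolgachev surface. By the canonical bundle formula, this means that $\chi(\cO_X)\ne1$ or $\pi^{\mathrm{orb}}\ne1$. If $\pi^{\mathrm{orb}}\neq1$, choose the cover $C'\to C$ of degree at least two and branched at every multiple point. If $\pi^{\mathrm{orb}}=1$, take $X'=X$. In both cases $\chi':=\chi(\cO_{X'})\ne1$.

\begin{lem}[cf.\ {\cite[\S5]{OV01}}]\label{nocoll}
If the $j$-function of $X\to C$ is constant, then the reduced discriminant is \'etale over $U$ and disjoint from $\Sigma$.
\end{lem}
\begin{proof}
The $j$-function is constant and finite on every curve $W_b$. So all singular fibers of the Jacobians are additive, and the multiple fibers are of type ${}_mI_0$. If $\chi'=0$ there is nothing more to prove.

Let $\chi'\ge2$ and suppose that $k\ge2$ singular fibers collide. Then the same happens in the family $X'$. The components of an additive fiber of Euler number $e$ span a root lattice of rank $e-2$ modulo the fiber class. The $k$ nearby fibers give only rank $e-2k$. So the limit fiber has a component whose class $\alpha$, on a nearby surface $X'_b$, is not a rational combination of fiber components.

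The class $\alpha$ remains algebraic, since the Hodge structure is constant. It has degree zero on the fibers, so it defines a section $Q$ of the Jacobian of $X'_b$. Let $\alpha_v$ be its projections to the root lattices of the singular fibers, and write $|\alpha_v|^2=-\alpha_v^2$. The height of $Q$ is $h=2-\sum|\alpha_v|^2$, and $h>0$ by the Hodge index theorem. By Shioda's formula \cite{Shi90},
\[
h\ge2\chi'-\sum_v\mathrm{contr}_v(Q).
\]
Here $\mathrm{contr}_v(Q)$ is the minimal norm in the coset of $\alpha_v$ modulo the root lattice, so it is at most $|\alpha_v|^2$. This gives $\chi'\le1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-C}]
By Lemma~\ref{count}, it suffices to show that the curve $C$, with its multiple points, its discriminant and its $j$-function, takes countably many values over some open subset of $U$.

\emph{Case 1: the $j$-function of $X\to C$ is constant.} By Lemma~\ref{nocoll}, the complement $W^\circ$ of $\Sigma$ and the discriminant is a topologically locally trivial family of punctured curves. These curves are hyperbolic because $\kappa(X)=1$. Take a characteristic cover of genus at least two that is branched at every puncture, and apply (H) to its first cohomology as above. By the Torelli theorem this cover is constant. Its automorphism group is finite, so the punctured curve takes finitely many values.

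It remains to see that the value of $j$ does not depend on $b\in U$. If it did, then $j\ne0,1728$ for general $b$, and the monodromy of $R^1g_*\mathbb Z$ along $W_b^\circ$ would lie in $\{\pm1\}$. The monodromy on $W^\circ$ would then be amenable, and (H) would make $j$ constant after all.

\emph{Case 2: the $j$-function is not constant.} Then $\chi'\ge2$. The second cohomology groups of $X'$ and of its Jacobian $J'$ agree rationally up to algebraic classes. So the periods of $J'$ are constant near a general point of $U$. The infinitesimal Torelli theorem holds for minimal elliptic surfaces without multiple fibers, with non-constant $j$-function and $\chi\ge2$ (\cite{Sai83}; see \cite[\S3.1]{LSZ21}). Hence $J'$ is locally constant there, and $C'$, with its discriminant and its $j$-function $j'$, takes countably many values.

Suppose that $\pi^{\mathrm{orb}}\ne1$. The Galois group of $C'\to C$ is a subgroup of the finite group $\mathrm{Aut}(C',j')$, and the multiple points are its branch points. So we are done.

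Suppose that $\pi^{\mathrm{orb}}=1$. Then $C=\PP^1$ and $\chi=\chi'\ge2$. Minimal Weierstrass data over $\PP^1$ with $\chi\ge2$ are stable in the sense of geometric invariant theory \cite{Mir81}. So the data of all fibers lie in a single orbit with finite stabilizer. After a finite \'etale base change, $W=\PP^1\times U$, the Weierstrass data are constant, and each component of $\Sigma$ is the graph of a morphism $\sigma:U\to\PP^1$.

Let $m\ge2$ be the multiplicity along this component, and assume that $\sigma$ is not constant. It omits the $\nu$ additive points. By Lemma~\ref{ramif}, its multiplicities over the $\mu$ multiplicative points are divisible by $m$. So $\sigma$ maps $U$ to an orbifold curve whose Euler characteristic, by \eqref{szpiro}, is
\[
2-\nu-\mu\Bigl(1-\frac1m\Bigr)\le2-\nu-\frac\mu2\le1-\chi<0.
\]
The image of $\pi_1(U)$ has finite index in the fundamental group of this hyperbolic orbifold. This contradicts amenability, so $\sigma$ is constant.
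\end{proof}

\appendix
\section{The Geodesic Basis}\label{app}
We prove Proposition~\ref{basis}. All paths are piecewise smooth. Let $\fm=(q_0-1,q_\infty-1)\subset R$.

\begin{lem}\label{formal}
Let $N\ge0$ and let $(a,b)$ be generic. Modulo $\fm^N$, every path is a combination of the $e_\gamma$ allowed in Proposition~\ref{basis}~b). The relation in Proposition~\ref{basis}~c) also holds modulo $\fm^N$, with the monomial $u$ and the neighborhood of $(a,b)$ independent of $N$.
\end{lem}
\begin{proof}
We use induction on $N$, the case $N=0$ being trivial. Let $c$ go from $\gamma a$ to $b$. Deform it to $[\gamma a,b]$ through the paths consisting of $[\gamma a,c(t)]$ followed by $c|_{[t,1]}$. By Lemma~\ref{rho} this increases neither length. After a small perturbation, the homotopy is transverse to the mirrors and misses their intersections, and the lengths have grown by less than a given $\varepsilon$.

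Apply \eqref{skein} at each of the finitely many crossings. This writes $c$ as a monomial multiple of $e_\gamma$ plus a combination of reflected paths with coefficients in $\fm$. Reflection preserves both lengths, so the induction hypothesis applies to the reflected paths. The distances from $\Gamma a$ to $b$ form discrete sets, so the error $\varepsilon$ can be dropped.

For the second assertion, note that $[\gamma a,b]$ meets the mirrors in finitely many points. At each of them it has non-zero normal velocity, since the mirrors are totally geodesic. The two nearby geodesics differ only in the sides on which they pass these points. By \eqref{skein}, $e'_\gamma-u\,e''_\gamma$ is a combination of reflected paths.

Each reflected path has a corner whose two legs point along the same normal ray. Cutting this corner crosses no mirror and does not increase the $\rho$-length. It saves an amount of Riemannian length that stays bounded below as the generic pairs approach $(a,b)$. Now apply the first assertion and discreteness.
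\end{proof}

For $x\in D$, let $W_x$ be the finite group generated by the reflections whose mirrors contain $x$. The definitions of Section~\ref{sec-hecke} apply to $W_x$ and these mirrors. We denote the resulting modules by $M_x(a,b)$.

\begin{lem}\label{local}
Proposition~\ref{basis}~a) and b) hold for $M_x(a,b)$.
\end{lem}
\begin{proof}
The exponential map at $x$ identifies the action of $W_x$ on $D$ with the complexification of a real reflection representation. By \cite{Bri71}, $M_x(a,b)$ is isomorphic to the Iwahori--Hecke algebra of $W_x$. It is therefore free, with the standard basis $T_w$.

Take $a=\exp_x(\varepsilon a_1)$ and $b=\exp_x(\varepsilon b_1)$, where $a_1,b_1$ are general and have real parts in the fundamental chamber. For small $\varepsilon$, the geodesic $[wa,b]$ is homotopic to the image of the Euclidean segment. The real part of this segment crosses each wall at most once. Hence $e_w=T_{s_1}^{\pm1}\cdots T_{s_l}^{\pm1}$ for a reduced word, and the words attached to distinct $w$ represent distinct elements. Such a product is a monomial multiple of $T_{s_1\cdots s_l}$ plus terms of smaller length. So the $e_w$ form a basis for this pair.

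The pairs $(a,b)$ for which some $[wa,b]$ passes through the intersection of two mirrors form a closed set of real codimension at least three. Its complement is connected. Near any point of the complement, Lemma~\ref{formal} shows that $\bigwedge_we'_w$ and $\bigwedge_we''_w$ agree up to a fixed monomial modulo every $\fm^N$. Since $\bigcap\fm^N=0$, they agree up to this monomial. So the $e_w$ form a basis for every generic pair. Assertion b) follows from Lemma~\ref{formal} and $\bigcap\fm^N=0$.
\end{proof}

Call a ball centered at $x$ \emph{small} if it meets only mirrors through $x$. The radial retraction shows that $M_x(a,b)$ can be computed inside such a ball when it contains $a$ and $b$. So in $M$ we may replace a piece of a path lying in a small ball by a combination of geodesic segments $[wa,b]$, $w\in W_x$, none of them longer than the piece. In each term the preceding part of the path is translated by $w$.

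\begin{proof}[Proof of Proposition~\ref{basis}]
Etingof proved that the formal Hecke algebra of a finite group acting on a connected complex manifold with $\pi_2\otimes\mathbb Q=0$ is a flat deformation of the group algebra of the orbifold fundamental group \cite[\S3]{Eti17}. We apply this to the quotient of $D$ by a torsion-free normal subgroup of finite index in $\Gamma$, leaving the relations at all other reflection divisors undeformed. It follows that the $e_\gamma$ form a basis of $M(a,b)/\fm^NM(a,b)$ over $R/\fm^N$ for every $N$. So they are linearly independent over $R$. Once we know that they span, b) and c) follow from Lemma~\ref{formal}.

Call a path \emph{bad} if it is not in the span of the $e_\gamma$. Suppose that bad paths exist, and let $r$ be the infimum of their lengths. Paths of length at most $r+1$ ending at $b$ lie in a compact set. So they can be cut into a bounded number of pieces, each contained in a small ball. Perturb the division points and apply Lemma~\ref{local} to the pieces in order. We obtain bad geodesic polygons with a bounded number of edges and with lengths tending to $r$.

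Hence there is a geodesic polygon $c_\infty$ in $D$, of length $r$, which is a uniform limit of bad paths $c_k$ with lengths tending to $r$. Choose such a polygon with the least number of corners.

Suppose that $c_\infty$ has a corner at $x$. Let $x_-,x_+$ be the points of $c_\infty$ at a small distance $\varepsilon$ before and after it. Apply Lemma~\ref{local} to the corresponding piece of $c_k$. One of the resulting paths is bad, and after passing to a subsequence it belongs to the same $w\in W_x$ for all $k$. The lengths of these bad paths tend to
\[
r-2\varepsilon+d(wx_-,x_+).
\]
This number is at least $r$, whereas $d(wx_-,x)=d(x,x_+)=\varepsilon$. So $x$ lies on $[wx_-,x_+]$. The new limit polygon has length $r$ and one corner fewer, a contradiction.

Thus $c_\infty$ is a geodesic $[\gamma a,b]$. It lies in $D^\circ$ because $(a,b)$ is generic. So $c_k$ is homotopic to it for large $k$, and is not bad. This contradiction shows that the $e_\gamma$ span $M(a,b)$.
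\end{proof}

\end{document}
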